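\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,multirow,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\title{Exact Group Fairness for Clustering in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-clustering of $n$ agents is in the $(\alpha,1)$-core if no coalition of at least $\alpha n/k$ agents can lower its total distance, by any amount, by moving to a new center. Li et al.\ [ICML 2021] proved that $\alpha=2$ is achievable on lines and trees and that $\alpha$ must grow linearly with $k$ in general metric spaces, and they left Euclidean space open. We show that the best possible value in $d$-dimensional Euclidean space is $\alpha=\Theta(d/\log d)$. Thus exact fairness is attainable with a coalition threshold that depends on neither $n$ nor $k$, and for fixed $d$ such a clustering can be computed in polynomial time. For smaller coalitions we determine the best approximation factor, which is $1+\Theta(1/\alpha)$. We also find the threshold for every $\ell_p$ norm: it is $\Theta(d)$ for $p=1$, $\Theta(d/\log d)$ for $1<p<\infty$, and $2^{\Theta(d)}$ for $p=\infty$. No norm has a smaller threshold than the Euclidean one, up to a constant factor.
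\end{abstract}

\section{Introduction}

When the points to be clustered are people, and the centers are schools, clinics or representatives, a small average distance is not the only goal. If $n$ people pay for $k$ centers, then any $n/k$ of them have paid for one, and they should not be able to do better by placing it themselves. Chen et al.\ \cite{chen} formalized this as \emph{proportional fairness}, under which a coalition objects when each of its members prefers the new center. Li et al.\ \cite{li} let the members compensate one another, so that a coalition objects as soon as its \emph{total} distance decreases. The clusterings that survive this stronger test form the \emph{core with transferable utilities}, or the \emph{core} for short.

The input consists of agents $x_1,\dots,x_n$ in a metric space $\cX$, a set $\cM\subseteq\cX$ of feasible centers, and an integer $k\ge1$. A \emph{$k$-clustering} is a non-empty set $Y\subseteq\cM$ of at most $k$ centers, and agent $i$ pays $\dist(x_i,Y)$, her distance to the nearest one. The core may be empty, so it is relaxed in two ways.

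\begin{definition}[Approximate Core \cite{li}]
Let $\alpha,\beta\ge1$. A $k$-clustering $Y$ is in the \emph{$(\alpha,\beta)$-core} unless there are a coalition $S$ with $|S|\ge\alpha n/k$ and a point $y\in\cM\setminus Y$ such that
\[
\beta\sum_{i\in S}\dist(x_i,y)<\sum_{i\in S}\dist(x_i,Y).
\]
\end{definition}

We call the guarantee \emph{exact} when $\beta=1$. Only then does it say that no large coalition has anything to gain. Exact guarantees are hard to obtain because a coalition can be filled up with agents who do not care.

\begin{example}\label{ex:ring}
There are $2k$ villages on a circle, each with one resident, and a town with $2k$ residents at the center of the circle. Suppose that $k$ clinics are to be built, and only in villages. Some village gets no clinic. Its resident gains from having one, and the town is equally far from every village. Hence this resident and the whole town form a coalition whose total distance decreases. The coalition contains more than half of the population, so the $(k/2,1)$-core is empty for every $k\ge2$.
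\end{example}

Li et al.\ \cite{li} proved a lower bound of this order for general metric spaces. They also showed that $\alpha=2$ is achievable and optimal on the line and on trees, and they asked what can be done in Euclidean space of dimension $d\ge2$. This is the usual setting of clustering, in which a center may be placed at any point. To our knowledge, no exact guarantee with $\alpha$ independent of $k$ was known there, even in the plane.

\subsection{Main Contribution}

From now on $\cX$ is a $d$-dimensional normed space and $\cM=\cX$. We write $\ell_p^d$ for $\bR^d$ with the $p$-norm.

\begin{definition}[Core Threshold]
The \emph{core threshold} $\alpha^*(\cX)$ is the infimum of all $\alpha\ge1$ such that every instance in $\cX$, for all $n$ and $k$, has a non-empty $(\alpha,1)$-core.
\end{definition}

Table~\ref{tab:main} lists our bounds on this quantity.

\begin{table}[htbp]
\caption{The core threshold for $d\ge2$. In the fourth column, the upper bound hides a constant depending on $p$.}
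\label{tab:main}
\vskip 0.1in
\centering
{\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Euclidean $\ell_2^d$ & $\ell_1^d$ & $\ell_p^d$, $1<p<\infty$ & $\ell_\infty^d$ & Any Norm\\
\hline
\multirow{2}{*}{Upper Bound} & $O(d/\log d)$ & $O(d)$ & $O(d/\log d)$ & $O(5^d)$ & $O(5^d)$\\
 & (Thm \ref{thm:upper}) & (Thm \ref{thm:l1}) & (Thm \ref{thm:lp}) & (Thm \ref{thm:norm}) & (Thm \ref{thm:norm})\\
\hline
\multirow{2}{*}{Lower Bound} & $\Omega(d/\log d)$ & $\Omega(d)$ & $\Omega(d/\log d)$ & $\Omega(2^{d/2})$ & $\Omega(d/\log d)$\\
 & (Thm \ref{thm:lower}) & (Thm \ref{thm:l1}) & (Thm \ref{thm:lower}) & (Thm \ref{thm:norm}) & (Thm \ref{thm:lower})\\
\hline
\end{tabular}}
\end{table}

\paragraph{$(\alpha,1)$-Core in Euclidean Space.}
Our main result, proved in Section~\ref{sec:euclid}, is that
\[
\alpha^*(\ell_2^d)=\Theta\!\left(\frac{d}{\log d}\right).
\]
In the plane $\alpha=45$ suffices (Thm~\ref{thm:plane}). A clustering with $\alpha=O(d/\log d)$ can be computed deterministically in time $d^{O(d)}$ times a polynomial in the input length (Thm~\ref{thm:alg}).

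The upper bound reduces the problem to an ordinal one. It is known that $k$ centers can be chosen so that no further point is preferred to them by more than $O(n/k)$ agents \cite{jmw,snl}. This limits the number of agents who gain from a deviation, but it says nothing directly about those who are nearly indifferent. We show that in Euclidean space it limits them too: a random perturbation of the deviating center would turn many nearly indifferent agents into agents who gain. A large coalition must therefore include many members who lose noticeably, and their losses cancel the gains. The lower bound shows that this accounting is tight for a nearly uniform population with a sparse set of crowded sites.

\paragraph{$(\alpha,1)$-Core in Other Normed Spaces.}
Our lower bound holds for every norm, so Euclidean space is the best case up to a constant factor. In Section~\ref{sec:norms} we show that $\ell_p^d$ has the same threshold for every fixed $1<p<\infty$. The Manhattan norm is worse by a factor of $\Theta(\log d)$. The maximum norm has an exponential threshold, which is the worst that can happen.

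\paragraph{$(\alpha,\beta)$-Core.}
In Section~\ref{sec:tradeoff} we describe the Euclidean tradeoff. There are absolute constants $c,C>0$ such that
\begin{itemize}
\item for $6\le\alpha\le c\,d/\log d$, the best achievable factor is $\beta=1+\Theta(1/\alpha)$;
\item for $\alpha\ge C\,d/\log d$, it is $\beta=1$.
\end{itemize}
One clustering attains these upper bounds for all $\alpha$ at once (Thm~\ref{thm:tradeoff}).

Two features of the model are essential. Example~\ref{ex:ring} shows that there is no finite threshold in the plane if the feasible centers are restricted. Appendix~\ref{app:squared} shows that there is none on the line if agents pay squared distances.

\subsection{Other Related Works}

\emph{Proportional Clustering.}
For general metrics, Li et al.\ \cite{li} obtained $\beta=\max\{4,3+2/(\alpha-1)\}$, and Kellerhals and Peters \cite{kp} improved this to $2\alpha/(\alpha-1)$. Kellerhals and Peters also derived core guarantees from approximate proportional fairness. That is the earlier reduction closest to ours, but its factor stays above $2$ for all $\alpha$. Kalayci et al.\ \cite{kkk} study sums of distances for enlarged coalitions when only rankings are known. Proportional fairness itself can be approximated within $1+\sqrt2$ in general \cite{chen}, within $2$ in Euclidean space \cite{ms}, and within $2$ whenever the agents' locations are feasible centers \cite{cdo2}. The best general lower bound we know of is $2.1508$ \cite{cdo1}. The present paper does not narrow that gap.

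\emph{Undominated Sets.}
Building on the stable lotteries of Cheng et al.\ \cite{cheng}, Jiang, Munagala and Wang \cite{jmw} proved that every election has a committee of size $k$ to which no candidate is preferred by more than an $O(1/k)$ fraction of the voters. The constant was improved by Charikar et al.\ \cite{six} and by Song, Nguyen and Lin \cite{snl}. We use these results as our starting point. Peters \cite{peters} bounds the metric distortion of such committees. In the plane and in three dimensions, the same kind of set is studied as a strategy in the discrete Voronoi game \cite{banik,deberg}.

\section{Preliminaries}

We write $B(x,r)$ for the closed ball of radius $r$ around $x$. Fix a clustering $Y$ and a deviating center $y\notin Y$. Throughout the paper,
\[
c_i=\dist(x_i,Y),\qquad L_i=\|x_i-y\|,\qquad \delta_i=L_i-c_i,\qquad D=\dist(y,Y)>0 .
\]
We call $\delta_i$ the \emph{loss} of agent $i$. A coalition $S$ \emph{blocks} $Y$ at $y$ if $\sum_{i\in S}\delta_i<0$. The triangle inequality gives
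\begin{equation}\label{eq:basic}
\delta_i\ge-D,\qquad c_i\ge D-L_i,\qquad\text{and hence}\quad L_i\ge D/2\ \text{ whenever }\delta_i\ge0 .
\end{equation}

A point $z$ \emph{attracts} agent $i$ if $\|x_i-z\|<c_i$.

\begin{definition}[Undominated Clustering]
A $k$-clustering $Y$ is \emph{$\gamma$-undominated in} a set $C\subseteq\cX$ if every $z\in C$ attracts at most $Q:=\gamma n/k$ agents. If $C=\cX$, we simply say that $Y$ is $\gamma$-undominated.
\end{definition}

We use this property through averaging. If a random point of $C$ attracts each agent of a set $T$ with probability at least $\pi$, then $|T|\le Q/\pi$.

\begin{lemma}\label{lem:undominated}
Let $C\subseteq\cX$ be finite and non-empty.
\begin{enumerate}
\item[(a)] Some $k$-clustering $Y\subseteq C$ is $5$-undominated in $C$.
\item[(b)] A $k$-clustering $Y\subseteq C$ that is $48$-undominated in $C$ can be computed deterministically in time polynomial in $n$, $k$ and $|C|$, given the agents' rankings of $C$.
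\item[(c)] Some $k$-clustering is $5$-undominated in all of $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Song, Nguyen and Lin \cite{snl} proved that every election with strict rankings has a committee of at most $k$ candidates such that no other candidate is preferred to all of its members by more than a $4.911/k$ fraction of the voters (see also \cite{cn}). Ranking $C$ by distance and breaking ties arbitrarily gives (a). Part (b) follows the method of \cite{cheng,jmw} and is proved in Appendix~\ref{app:compute}.

For (c), let $\Delta$ be the diameter of the set of agents and let $K=B(x_1,2\Delta)$. Take finite sets $C_1\subseteq C_2\subseteq\cdots$ whose union is a dense subset of $K$. Apply (a) to each $C_m$ and write the result as a tuple $Y_m\in K^k$, repeating points if necessary. By compactness, a subsequence converges to some $Y$.

Suppose that a point $z$ attracts more than $5n/k$ agents under $Y$. A point outside $K$ is farther from every agent than $x_1$ is, so we may assume that $z\in K$. The attraction of these agents is expressed by finitely many strict inequalities. They remain true when $Y$ is replaced by a late member $Y_m$ of the subsequence and $z$ by a nearby point of $C_m$. This contradicts the choice of $Y_m$.
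\end{proof}

Using (b) in place of (a) changes only the constants below. The next lemma is the accounting step of our upper bounds.

\begin{lemma}\label{lem:balance}
Let $\lambda>0$. Suppose that at most $G$ agents have negative loss and at most $H$ agents have loss less than $\lambda D$. Then no coalition of size at least $H+G/\lambda$ blocks $Y$ at $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, every such coalition $S$ satisfies $\sum_{i\in S}\delta_i\ge-GD+(|S|-H)\lambda D\ge0$.
\end{proof}

The agents with negative loss are exactly those attracted by $y$. So if $Y$ is $\gamma$-undominated we can take $G=Q$, and it remains to bound $H$.

\section{$(\alpha,1)$-Core in Euclidean Space}\label{sec:euclid}

\subsection{Plane}

The plane shows the idea in its simplest form. As in the analysis of Voronoi games \cite{banik}, we split the directions into six sectors.

\begin{theorem}\label{thm:plane}
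In the Euclidean plane, every $\gamma$-undominated clustering is in the $(9\gamma,1)$-core. In particular, $\alpha^*(\ell_2^2)\le45$.
\end{theorem}

\begin{proof}
Fix $y\notin Y$ and rescale so that $D=1$. Consider the vertices of a regular hexagon with center $y$ and circumradius $1/\sqrt3$. Let $i$ be an agent with $\delta_i<1/3$. Some vertex $z$ satisfies $\langle x_i-y,z-y\rangle\ge(L_i/\sqrt3)\cos30^\circ=L_i/2$, and so
\[
\|x_i-z\|^2\le L_i^2-L_i+\tfrac13 .
\]
If $L_i\ge2/3$, the right side is at most $(L_i-1/3)^2<c_i^2$. If $L_i<2/3$, it is less than $(1-L_i)^2\le c_i^2$. In both cases $z$ attracts $i$. Hence at most $6Q$ agents have loss less than $1/3$. Lemma~\ref{lem:balance} with $G=Q$, $H=6Q$ and $\lambda=1/3$ excludes blocking coalitions of size at least $9Q$. The last claim follows from Lemma~\ref{lem:undominated}(c).
\end{proof}

\subsection{Arbitrary Dimension}

We begin with the lower bound. It holds for every norm, and we prove it with a factor $\beta>1$ for use in Section~\ref{sec:tradeoff}.

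\begin{theorem}\label{thm:lower}
Let $\cX$ be a normed space of dimension $d\ge2$, and let $1\le\alpha\le d/(640\ln d)$. Then some instance in $\cX$ has an empty $(\alpha,1+\frac1{320\alpha})$-core. Consequently, $\alpha^*(\cX)\ge d/(640\ln d)$.
\end{theorem}

\begin{proof}
The hypothesis forces $d\ge2^{12}$. Put
\[
A=40\lceil\alpha\rceil<80\alpha,\qquad r_+=A^{1/d},\qquad r_-=2^{-14/d}.
\]
Then $1/2\le r_-\le r_+\le2$. Also $2^{14}A\le2^{21}\alpha\le d^2$, so $A\ln(2^{14}A)\le160\alpha\ln d\le d/4$. Therefore
\begin{equation}\label{eq:shell}
r_+-r_-\le r_+\ln\frac{r_+}{r_-}\le\frac{2\ln(2^{14}A)}{d}\le\frac1{2A}.
\end{equation}

\emph{The instance.} Identify $\cX$ with $\bR^d$. Choose a lattice $\Lambda=h\mathbb Z^d$ for which $q=\operatorname{vol}(B(0,1))/h^d$ is an integer and
\begin{equation}\label{eq:lattice}
\tfrac12r^dq\le|\Lambda\cap B(x,r)|\le2r^dq\qquad\text{for all $x$ and all }r\ge\tfrac12 .
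\end{equation}
Any sufficiently large integer $q$ will do. Indeed, if the lattice cell has radius $\varepsilon$ in our norm, then the cells centered at the points of $\Lambda\cap B(x,r)$ cover $B(x,r-\varepsilon)$ and lie in $B(x,r+\varepsilon)$.

Let $R=2d$ and $k=R^d$. Place one \emph{background} agent at each point of $\Lambda\cap B(0,R+2)$. There are at most $2(1+1/d)^dkq\le6kq$ of them. Choose $4k$ \emph{sites} independently and uniformly in $B(0,R)$, and place $q$ agents at each site. Then $n/k\le10q$.

A given site lies in a given ball of radius $r$ with probability at most $r^d/k$. Call a site \emph{isolated} if all other sites are at distance more than $1/2$ from it. The expected number of non-isolated sites is at most $16k\,2^{-d}\le k/4$. Let $f(x)$ be the number of sites in $B(x,r_+)$. It is binomial with mean at most $4A$, so $\mathbb E f(x)^2\le16A^2+4A\le17A^2$. Summed over the background, this gives at most $102A^2kq$. By Markov's inequality we can fix the sites so that at most $k$ of them are not isolated and
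\begin{equation}\label{eq:overlap}
\sum_{x\text{ background}}f(x)^2\le2^8A^2kq .
\end{equation}

\emph{Choosing a site.} Let $Y$ be any $k$-clustering, and let $W$ be the set of background agents at distance less than $r_-$ from $Y$. By \eqref{eq:lattice}, $|W|\le2^{-13}kq$. By the Cauchy--Schwarz inequality and \eqref{eq:overlap},
\[
\sum_{\text{sites }y}|W\cap B(y,r_+)|=\sum_{x\in W}f(x)\le\sqrt{2^{-13}kq\cdot2^8A^2kq}<\tfrac14Akq .
\]
So fewer than $k$ sites $y$ have $|W\cap B(y,r_+)|\ge Aq/4$. Each center is within distance $1/4$ of at most one isolated site. Together with the non-isolated sites, these two conditions exclude fewer than $3k$ of the $4k$ sites. Hence some site $y$ satisfies
\[
\dist(y,Y)\ge\tfrac14\qquad\text{and}\qquad|W\cap B(y,r_+)|<\tfrac14Aq .
\]

\emph{The coalition.} The ball $B(y,r_+)$ lies in $B(0,R+2)$, so it contains at least $Aq/2$ background agents. Let $S$ consist of the $q$ agents of the site $y$ and exactly $Aq/4$ background agents from $B(y,r_+)\setminus W$. Then $|S|\ge10\alpha q\ge\alpha n/k$.

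When $S$ moves to $y$, each agent of the site gains at least $1/4$. By \eqref{eq:shell}, each background member loses at most $1/(2A)$. Thus
\[
\sum_{i\in S}c_i-\sum_{i\in S}L_i\ge\frac q4-\frac q8=\frac q8,\qquad\text{while}\qquad\sum_{i\in S}L_i\le\frac{Aq}2 .
\]
Since $4A<320\alpha$, we obtain $\sum_{i\in S}c_i>(1+\frac1{320\alpha})\sum_{i\in S}L_i$.

The bound on $\alpha^*(\cX)$ follows by taking $\alpha=d/(640\ln d)$. If that value is less than $1$, the bound is trivial.
\end{proof}

For the rest of this section the norm is Euclidean. The hexagon argument would need exponentially many points in high dimension, so we use a random point instead. A Gaussian step moves toward a given agent only slightly, but it does so with a reasonable probability whatever her direction.

\begin{lemma}\label{lem:gauss}
Let $s>0$, $1\le t\le\sqrt d$ and $\sigma=ts/(18d)$. Let $g$ be a standard Gaussian vector in $\bR^d$. For every $v$ with $\|v\|\ge s/3$, with probability at least $\frac16e^{-t^2-1}$ we have
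\[
\|\sigma g\|\le s\qquad\text{and}\qquad\|v-\sigma g\|\le\|v\|-\frac{t^2s}{36d}.
\]
\end{lemma}

\begin{proof}
Let $L=\|v\|$ and write $g=g_1v/L+g_\perp$, where $g_\perp$ is orthogonal to $v$. The two parts are independent. Since $\mathbb E\|g_\perp\|^2=d-1$, Markov's inequality shows that $\|g_\perp\|^2\le2d$ with probability at least $1/2$. So the event that $t\le g_1\le t+1$ and $\|g_\perp\|^2\le2d$ has probability at least
\[
\frac1{2\sqrt{2\pi}}\,e^{-(t+1)^2/2}\ge\frac16e^{-t^2-1}.
\]
On this event $\|g\|^2\le(t+1)^2+2d\le6d$, which gives $\|\sigma g\|\le s$. Moreover, $6d\sigma^2=\sigma ts/3\le\sigma tL$. Hence
\[
\|v-\sigma g\|^2\le L^2-2\sigma tL+6d\sigma^2\le L^2-\sigma tL\le(L-\sigma t/2)^2 .
\]
Finally, $\sigma t/2=t^2s/(36d)<L$, so we may take square roots.
\end{proof}

\begin{theorem}\label{thm:upper}
In $\ell_2^d$, every $\gamma$-undominated clustering is in the $(\alpha,1)$-core for $\alpha=164\gamma d/(2+\ln d)$. Consequently, for $d\ge2$,
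\[
\frac{d}{640\ln d}\le\alpha^*(\ell_2^d)\le\frac{820\,d}{2+\ln d}.
\]
\end{theorem}

\begin{proof}
Fix $y\notin Y$. Put $t^2=1+\frac12\ln d$ and $\lambda=t^2/(36d)=(2+\ln d)/(72d)$. We count the agents with loss less than $\lambda D$.

Those with $L_i<D/3$ have negative loss by \eqref{eq:basic}, so there are at most $Q$ of them. For any other such agent, apply Lemma~\ref{lem:gauss} with $s=D$ and $v=x_i-y$. With probability at least $1/(6e^2\sqrt d)$,
\[
\|x_i-(y+\sigma g)\|\le L_i-\lambda D<c_i ,
\]
that is, the random point $y+\sigma g$ attracts her. Its distribution does not depend on $i$, so there are at most $6e^2\sqrt d\,Q$ such agents.

We may therefore use Lemma~\ref{lem:balance} with $G=Q$ and $H=46\sqrt d\,Q$. Since $2+\ln d\le2\sqrt d$,
\[
H+\frac G\lambda=46\sqrt d\,Q+\frac{72d}{2+\ln d}\,Q\le\frac{164d}{2+\ln d}\,Q .
\]
This proves the first claim. The bounds on $\alpha^*(\ell_2^d)$ follow from Lemma~\ref{lem:undominated}(c) and Theorem~\ref{thm:lower}.
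\end{proof}

\subsection{Computation}

The clustering of Lemma~\ref{lem:undominated}(c) is obtained as a limit. We now show that a finite set of candidates is enough, although coalitions may still deviate to any point of $\bR^d$. We assume that the coordinates are rational, that $k<n$, and that the agents do not all coincide. The excluded cases $k\ge n$ and coinciding agents are trivial.

Let $K$ be the smallest axis-parallel box containing the agents. Let $h>0$ be a rational lower bound on the distance between distinct agent locations, and let $\Delta$ be a rational upper bound on the diameter of $K$. They can be chosen so that $\log(\Delta/h)$ is polynomial in the input length. \emph{Clamping} a point means moving each coordinate to the nearest value allowed in $K$. It never increases the distance to an agent.

\begin{algorithm}[H]
\caption{Exact core clustering in Euclidean space.}
\label{alg:main}
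\begin{algorithmic}[1]
\REQUIRE Agents $x_1,\dots,x_n\in\bR^d$ and an integer $k$
\ENSURE $k$-clustering $Y$
\STATE $C\leftarrow\{x_1,\dots,x_n\}$.
\FOR{each agent $x$ and each $j=0,\dots,\lceil\log_2(\Delta/h)\rceil$}
\STATE Let $s_j=2^jh$. Form the grid of spacing $s_j/(200d^2)$ through $x$ in the cube $x+[-2s_j,2s_j]^d$.
\STATE Clamp all points of this grid and add them to $C$.
\ENDFOR
\STATE Return a $k$-clustering $Y\subseteq C$ that is $48$-undominated in $C$, using Lemma~\ref{lem:undominated}(b).
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For $d\ge2$, Algorithm~\ref{alg:main} returns a clustering in the $(O(d/\log d),1)$-core. It runs in time $d^{O(d)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
Each grid has $(800d^2+1)^d$ points, which gives the running time.

Let $h\le s\le\Delta$, and let $z$ be within distance $2s$ of some agent. Choose $j$ with $s\le s_j\le2s$, round $z$ to that agent's $j$th grid, and clamp. This gives a point $\tilde z\in C$ with
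\begin{equation}\label{eq:round}
\|x_i-\tilde z\|\le\|x_i-z\|+\frac{s}{100d}\qquad\text{for all }i .
\end{equation}

A coalition that blocks at some point also blocks at the clamped point. So it suffices to consider $y\in K\setminus Y$. Put
\[
s=\max\{D,\ \min_iL_i,\ h\}.
\]
As $Y\subseteq K$, we have $h\le s\le\Delta$. By the choice of $s$, every point of $B(y,s)$ is within distance $2s$ of some agent, so \eqref{eq:round} applies to it. Let $Q=48n/k$. We claim that for $1\le t\le\sqrt d$,
\begin{equation}\label{eq:count}
\Big|\Big\{i:\ \delta_i<\frac{t^2D}{60d}\Big\}\Big|\le(1+6e^{t^2+1})\,Q .
\end{equation}

First consider the agents in this set with $L_i\ge s/3$. Let $z=y+\sigma g$ as in Lemma~\ref{lem:gauss}. Round it to $\tilde z$ if $z\in B(y,s)$, and let $\tilde z=x_1$ otherwise. With probability at least $\frac16e^{-t^2-1}$,
\[
\|x_i-\tilde z\|\le L_i-\frac{t^2s}{36d}+\frac s{100d}\le L_i-\frac{t^2s}{60d}<c_i .
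\]
So there are at most $6e^{t^2+1}Q$ such agents.

It remains to show that at most $Q$ agents in the set have $L_i<s/3$. We distinguish three cases.

\emph{Case 1: $s=\min_iL_i$.} There is no such agent.

\emph{Case 2: $s=D$.} Each such agent has $c_i>2D/3$. By \eqref{eq:round}, all of them are attracted by $\tilde y\in C$.

\emph{Case 3: $s=h$.} All agents with $L_i<h/3$ share one location $x\in C$. If $x\notin Y$, then $x$ attracts all of them. If $x\in Y$, then their loss is $\|x-y\|\ge D$, so none of them is in the set.

This proves \eqref{eq:count}. Taking $t=1$ gives $G=46Q$. Taking $t^2=1+\frac12\ln d$ gives $H=46\sqrt d\,Q$ with $\lambda=(2+\ln d)/(120d)$. By Lemma~\ref{lem:balance}, no coalition of size at least $H+G/\lambda=O(d/\log d)\cdot n/k$ blocks.
\end{proof}

\section{$(\alpha,1)$-Core in Other Normed Spaces}\label{sec:norms}

In this section $Y$ is a $5$-undominated clustering from Lemma~\ref{lem:undominated}(c), and $Q=5n/k$. For two of the norms, the following construction is stronger than Theorem~\ref{thm:lower}.

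\begin{lemma}\label{lem:graph}
Suppose that $\cX$ contains the vertex set of an $r$-regular bipartite graph whose number of vertices is divisible by $8$. Suppose also that adjacent vertices are at distance $1$ and that distinct vertices on the same side are at distance at least $2$. Then $\alpha^*(\cX)\ge r/16$.
\end{lemma}

\begin{proof}
Place one agent at each of the $n$ vertices, and let $k=n/8$. A center is at distance less than $1$ from at most one agent on each side. So under any $k$-clustering, the set $U$ of agents who pay at least $1$ misses at most $n/4$ vertices. At least $rn/4$ of the $rn/2$ edges then lie inside $U$, and some $y\in U$ has at least $r/2$ neighbors in $U$. These neighbors lose nothing by moving to $y$, and the agent at $y$ gains. Together they form a blocking coalition of size more than $r/2=(r/16)\,n/k$.
\end{proof}

\subsection{Manhattan Norm}

\begin{theorem}\label{thm:l1}
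For all $d$, we have $d/16\le\alpha^*(\ell_1^d)\le30d+5$.
\end{theorem}

\begin{proof}
The lower bound is trivial for $d\le2$. For $d\ge3$, apply Lemma~\ref{lem:graph} to the hypercube $\{0,1\}^d$.

For the upper bound, fix $y\notin Y$ and a coalition $S$ with $|S|\ge(6d+1)Q$. Let $T$ be the set of its members with non-negative loss, so that $|T|\ge6dQ$. Write $v_{iu}$ for the $u$th coordinate of $x_i-y$, and $e_u$ for the $u$th unit vector. If $\delta_i<\sigma\le|v_{iu}|$ for some $i\in T$, then one of the points $y\pm\sigma e_u$ is at distance $L_i-\sigma<c_i$ from $x_i$. Each of these $2d$ points attracts at most $Q$ agents. Hence, for every $\sigma>0$,
\[
\sum_{i\in T}\big|\{u:\ \delta_i<\sigma\le|v_{iu}|\}\big|\le2dQ .
\]
Integrating over $0<\sigma<D$ gives
\[
\sum_{i\in T}\sum_{u=1}^d\big(\min\{|v_{iu}|,D\}-\delta_i\big)\le2dQD .
\]
By \eqref{eq:basic}, $\sum_u\min\{|v_{iu}|,D\}\ge\min\{L_i,D\}\ge D/2$ for $i\in T$. Therefore
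\[
\sum_{i\in T}\delta_i\ge\frac{|T|D}{2d}-2QD\ge QD .
\]
The other members of $S$ gain at most $QD$ in total, so $S$ does not block.
\end{proof}

\subsection{The Norms $\ell_p$ for $1<p<\infty$}

Here we perturb only a few coordinates. Their number and the size of the step are matched to how evenly an agent's position is spread over the coordinates.

\begin{lemma}\label{lem:lp}
Fix $1<p<\infty$, and let $r=\min\{p,2\}$ and $\eta=(r-1)/40$. For all sufficiently large $d$ there is a random vector $w\in\bR^d$ such that every $v$ with $\|v\|_p=1$ satisfies
\[
\Pr\Big[\|v-w\|_p^p\le1-\frac{\ln d}{10d}\Big]\ge d^{-1+\eta}.
\]
\end{lemma}

\begin{proof}
Let $w(N,\sigma)$ be supported on a uniformly random set of $N$ coordinates, with independent uniformly random entries $\pm\sigma$. We list $O(\log d)$ pairs $(N,\sigma)$ such that, for every $v$, one of them succeeds with probability $\Omega(d^{-1+2\eta})$. Choosing a pair uniformly from the list then proves the lemma. Put $a_u=d\,|v_u|^p$. These numbers have average $1$.

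\emph{Case 1: $a_u\le d^{1/10}$ for all $u$.} Let $b$ range over those of the numbers $\frac12,1,2,4,\dots$ that are at most $d^{1/10}$. For each $b$ we list the pair
\[
N_b=\Big\lceil\frac{\ln d}{10b}\Big\rceil,\qquad\sigma_b=(b/d)^{1/p}.
\]
Let $\pi_b$ be the fraction of coordinates with $a_u\ge b$. Averaging the inequality $a_u\le\frac12+\sum_{b\le a_u}b$ gives $\sum_bb\pi_b\ge\frac12$. Since $\sum_b1/(8b)<\frac12$, some $b$ has $\pi_b\ge1/(8b^2)$.

For large $d$ we have $\pi_bd\ge2N_b$. So the probability that all $N_b$ chosen coordinates satisfy $a_u\ge b$ and receive the sign of $v_u$ is at least
\[
(\pi_b/4)^{N_b}\ge(32b^2)^{-N_b}\ge\frac{d^{-1/2}}{32b^2}\ge\frac{d^{-7/10}}{32},
\]
where we used $\ln(32b^2)\le5b$. On this event each chosen coordinate decreases the $p$th power of the norm by at least $\sigma_b^p=b/d$. The total decrease is at least $(\ln d)/(10d)$.

\emph{Case 2: $a_{u^*}>d^{1/10}$ for some $u^*$.} Define $\mu>0$ by $\mu^p=d^{-9/10}$, so that $|v_{u^*}|>\mu$. Let $\theta=d^{-1/20}$. There is a constant $C=C(p)$ such that for all real $a$ and all $\tau=\pm\theta\mu$,
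\begin{equation}\label{eq:taylor}
|a-\tau|^p\le|a|^p-p\operatorname{sgn}(a)|a|^{p-1}\tau+C\theta^r(|a|^p+\mu^p).
\end{equation}
For $p\le2$ this holds because the derivative of $|\cdot|^p$ is H\"older continuous with exponent $p-1$. For $p>2$ it follows from Taylor's theorem. We list the pair
\[
N=\lfloor\theta^{1-r}/(6C)\rfloor=\Theta(d^{2\eta}),\qquad\sigma=\theta\mu .
\]

With probability $N/(2d)$, the coordinate $u^*$ is chosen and receives the sign of $v_{u^*}$. By convexity it then decreases the $p$th power of the norm by at least $\mu^p-(\mu-\theta\mu)^p\ge\theta\mu^p$. Condition on this event. The sum of $|v_u|^p$ over the other chosen coordinates has expectation at most $N/d\le N\mu^p$, so it is at most $2N\mu^p$ with probability at least $1/2$. For any choice of these coordinates, the sum of their linear terms in \eqref{eq:taylor} is symmetric about zero, so it is non-positive with probability at least $1/2$. Thus, with probability at least $N/(8d)$,
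\[
\|v-w\|_p^p\le1-\theta\mu^p+3CN\theta^r\mu^p\le1-\tfrac12d^{-19/20}.
\]
For large $d$ this is at most $1-(\ln d)/(10d)$.
\end{proof}

\begin{theorem}\label{thm:lp}
For every fixed $1<p<\infty$, we have $\alpha^*(\ell_p^d)=\Theta(d/\log d)$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound we may assume that $d$ is large, since Theorem~\ref{thm:norm} below covers bounded $d$.

Fix $y\notin Y$ and let $\lambda=(\ln d)/(20pd)$. Consider an agent with $0\le\delta_i<\lambda D$, and let $v=(x_i-y)/L_i$. By \eqref{eq:basic}, $L_i\ge D/2$. By Lemma~\ref{lem:lp}, with probability at least $d^{-1+\eta}$ we have $\|v-w\|_p\le1-2\lambda$. In that case
\[
\big\|x_i-y-\tfrac D2w\big\|_p\le\big(L_i-\tfrac D2\big)+\tfrac D2\|v-w\|_p\le L_i-\lambda D<c_i .
\]
So there are at most $d^{1-\eta}Q$ such agents. Lemma~\ref{lem:balance} applies with $G=Q$ and $H=(1+d^{1-\eta})Q$, and $H+G/\lambda=O(d/\log d)\cdot n/k$.
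\end{proof}

\subsection{General Norms}

\begin{theorem}\label{thm:norm}
Every $d$-dimensional normed space $\cX$ satisfies $\alpha^*(\cX)\le5(5^d+4)$. Moreover, $\alpha^*(\ell_\infty^d)\ge2^{\lfloor d/2\rfloor}/16$.
\end{theorem}

\begin{proof}
Fix $y\notin Y$. Let $Z$ be a maximal subset of $B(y,D/2)$ with pairwise distances greater than $D/4$. Comparing volumes gives $|Z|\le5^d$, and every point of the ball is within $D/4$ of $Z$.

Consider an agent with $\delta_i<D/4$. If $L_i<D/2$, then $\dist(x_i,Z)\le D/4<c_i$. Otherwise the ball contains a point at distance $L_i-D/2$ from $x_i$, and so $\dist(x_i,Z)\le L_i-D/4<c_i$. In both cases a point of $Z$ attracts her. Lemma~\ref{lem:balance} with $G=Q$, $H=5^dQ$ and $\lambda=1/4$ gives the upper bound.

For the lower bound let $m=\lfloor d/2\rfloor$. We may assume that $m\ge2$. Take the points $(a,0)$ and $(0,a)$ of $\bR^m\times\bR^m$, for all $a\in\{-1,1\}^m$, and append a zero coordinate if $d$ is odd. In the maximum norm they form a complete bipartite graph that satisfies Lemma~\ref{lem:graph} with $r=2^m$.
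\end{proof}

\section{$(\alpha,\beta)$-Core}\label{sec:tradeoff}

We return to Euclidean space and consider coalitions below the threshold. Let $\beta^*(\alpha,d)$ be the infimum of all $\beta\ge1$ such that every instance in $\ell_2^d$ has a non-empty $(\alpha,\beta)$-core.

\begin{theorem}\label{thm:tradeoff}
Let $d\ge2$. Every instance in $\ell_2^d$ has a clustering that is in the $(\alpha,1+\frac{10}{\alpha-5})$-core for all $\alpha>5$ and also in the $(\frac{820d}{2+\ln d},1)$-core. Consequently,
\[
\beta^*(\alpha,d)=
\begin{cases}
1+\Theta(1/\alpha)&\text{if }\ 6\le\alpha\le d/(640\ln d),\\
1&\text{if }\ \alpha\ge820d/(2+\ln d),
\end{cases}
\]
where the hidden constants are absolute.
\end{theorem}

\begin{proof}
Let $Y$ be $5$-undominated and let $Q=5n/k$. The exact guarantee is Theorem~\ref{thm:upper}. The approximate one is the usual calculation for the distortion of an undominated set (cf.\ \cite{peters}), applied to a coalition. Fix $y\notin Y$ and $S$ with $|S|\ge\alpha n/k$. At most $Q$ agents have negative loss, so \eqref{eq:basic} gives
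\[
\sum_{i\in S}c_i\le\sum_{i\in S}L_i+QD\qquad\text{and}\qquad\sum_{i\in S}L_i\ge(|S|-Q)\frac D2 .
\]
The ratio of the two sums is therefore at most $1+2Q/(|S|-Q)\le1+10/(\alpha-5)$. The matching lower bound on $\beta^*$ is Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusion}

We have shown that freely placed centers make exact group fairness possible in every finite-dimensional normed space, once the coalition size is enlarged by a factor depending only on the space. In Euclidean space this factor is $\Theta(d/\log d)$, and it is enough for the clustering to be undominated.

Several questions remain. We have not optimized the constants. In the plane the threshold lies between $2$, which is inherited from the line \cite{li}, and $45$. Our Euclidean lower bound uses $k=(2d)^d$ centers, and a smaller $\alpha$ may be possible when $k$ is polynomial in $d$. Finally, our algorithm takes time exponential in $d$. We do not know whether an exact guarantee with $\alpha$ polynomial in $d$ can be computed in time polynomial in both $n$ and $d$.

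\begin{thebibliography}{99}

\bibitem{chen}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering.
In \emph{ICML}, 2019.

\bibitem{li}
B.~Li, L.~Li, A.~Sun, C.~Wang, and Y.~Wang.
Approximate group fairness for clustering.
In \emph{ICML}, 2021. arXiv:2203.17146.

\bibitem{jmw}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{STOC}, 2020.

\bibitem{snl}
H.~Song, T.~Nguyen, and Y.-S.~Lin.
A few good choices.
In \emph{SODA}, 2026.

\bibitem{kp}
L.~Kellerhals and J.~Peters.
Proportional fairness in clustering: A social choice perspective.
In \emph{NeurIPS}, 2024.

\bibitem{kkk}
Y.~H.~Kalayci, D.~Kempe, and V.~Kher.
Proportional representation in metric spaces and low-distortion committee selection.
In \emph{AAAI}, 2024.

\bibitem{ms}
E.~Micha and N.~Shah.
Proportionally fair clustering revisited.
In \emph{ICALP}, 2020.

\bibitem{cdo2}
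B.~Cookson, E.~Deltl, and Y.~Oh.
Optimally selecting representative agents from a metric space.
arXiv:2608.29097, 2026.

\bibitem{cdo1}
B.~Cookson, E.~Deltl, and Y.~Oh.
Improved lower bounds for proportionally fair clustering.
arXiv:2606.07285, 2026.

\bibitem{cheng}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
In \emph{EC}, 2019.

\bibitem{six}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang.
Six candidates are often enough to win a voter majority.
In \emph{STOC}, 2025.

\bibitem{peters}
J.~Peters.
Two observations on metric distortion and Condorcet winning sets.
arXiv:2606.14144, 2026.

\bibitem{banik}
A.~Banik, J.-L.~De~Carufel, A.~Maheshwari, and M.~Smid.
Discrete Voronoi games and $\varepsilon$-nets, in two and three dimensions.
\emph{Computational Geometry}, 2016.

\bibitem{deberg}
M.~de~Berg and G.~van~Wordragen.
Improved bounds for discrete Voronoi games.
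In \emph{WADS}, 2023.

\bibitem{cn}
P.~Colinot and A.~Newman.
Elections, fractional dichromatic number and domination in tournaments and digraphs.
arXiv:2609.35186, 2026.

\end{thebibliography}

\appendix
\begin{center}
{\bf\Large Appendix}
\end{center}

\section{Computing an Undominated Clustering}\label{app:compute}

The following proof computes a stable lottery as in \cite{cheng} and rounds it as in \cite{jmw}. We include it to make the constant and the running time explicit.

\begin{proof}[Proof of Lemma~\ref{lem:undominated}(b)]
We may assume that $|C|\ge2$. Fix a non-empty set $A$ of agents and an integer $m\ge1$. For $z\in C$ and $Z\subseteq C$, let $v(z,Z)$ be the fraction of the agents in $A$ who are strictly closer to $z$ than to every point of $Z$.

\emph{A lottery.} Let $P$ be a distribution on $C$, and draw $z,z_1,\dots,z_m$ independently from $P$. By symmetry, $z$ is a given agent's unique closest draw with probability at most $1/(m+1)$. So some set $Z$ of at most $m$ points satisfies $\mathbb E_{z\sim P}\,v(z,Z)\le1/(m+1)$. We can find it by fixing $z_1,\dots,z_m$ one at a time, using conditional expectations. Each of these is an explicit sum over pairs of an agent and a point of $C$.

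Start with weight $1$ on every point of $C$, and run $T=\lceil3(m+1)\ln|C|\rceil$ rounds. In round $t$, find such a set $Z_t$ for the distribution proportional to the current weights. Then multiply the weight of each $z$ by $1+v(z,Z_t)$. The final total weight is at most $|C|e^{T/(m+1)}$, and the final weight of $z$ is at least $2^{\sum_tv(z,Z_t)}$. Hence
\[
\frac1T\sum_{t=1}^Tv(z,Z_t)\le\frac{4}{3(m+1)\ln2}\le\frac2{m+1}\qquad\text{for all }z\in C .
\]

\emph{Settling half of the agents.} For $i\in A$, let $\tau_i$ be a median of the numbers $\dist(x_i,Z_t)$. If $\|x_i-z\|<\tau_i$, then agent $i$ strictly prefers $z$ to at least half of the sets $Z_t$. So for each $z\in C$ at most $4|A|/(m+1)$ agents have $\|x_i-z\|<\tau_i$. By averaging, some $Z_t$ satisfies $\dist(x_i,Z_t)\le\tau_i$ for at least half of $A$. Open the centers of this $Z_t$ and call those agents settled. From now on, no point of $C$ attracts more than $4|A|/(m+1)$ of them.

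\emph{Iteration.} Let $A_0$ be the set of all agents. For $j=0,1,\dots$, apply the procedure to $A_j$ with $m_j=\lfloor\frac k4(\frac34)^j\rfloor$, and let $A_{j+1}$ be the set of agents left unsettled. Stop when $A_j$ is empty or $m_j=0$. In the latter case the bound $4|A_j|/(m_j+1)$ holds trivially for the remaining agents. We open at most $\sum_jm_j\le k$ centers; if we open none, we add an arbitrary one. Since $|A_j|\le2^{-j}n$, every point of $C$ attracts at most
\[
\sum_j\frac{4|A_j|}{m_j+1}\le\frac{16n}k\sum_{j\ge0}\Big(\frac23\Big)^j=\frac{48n}k
\]
agents.
\end{proof}

\section{Squared Distances Admit No Threshold}\label{app:squared}

\begin{proposition}
Suppose that each agent pays her squared distance to the nearest center. For every $k$ there is an instance on the real line in which every $k$-clustering is blocked by a coalition of more than $n/2$ agents.
\end{proposition}

\begin{proof}
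Let $R=4k+2$. Place $2k$ agents at $0$ and one agent at $R^{2j}$ for each $j=1,\dots,2k$. The intervals $(R^{2j-1},R^{2j+1})$ are disjoint, so one of them contains no center. The agent in that interval pays at least
\[
R^{4j}\Big(1-\frac1R\Big)^2>R^{4j}\,\frac{2k}{2k+1}.
\]
The right side is the total cost of the coalition formed by this agent and the $2k$ agents at $0$ when it moves to its mean.
\end{proof}

\end{document}
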